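\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The density threshold in Scottish Book Problem 155]{On the exact density threshold\\ in the Scottish Book Problem 155}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 46B26, 03E17.}

\keywords{Scottish Book; nonseparable Banach space; isometry; partition into compact sets}


\begin{abstract}
Mazur and Sternbach asked whether a locally isometric bijection between Banach spaces must be an isometry.
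Mori proved this for separable spaces, even for surjections, and Ishiki found a counterexample in general.
We determine exactly the densities at which the two statements hold.
The statement for bijections holds at density $\kappa$ if and only if $\kappa<\aT$, where $\aT$ is the least size of a partition of $\NN^\NN$ into compact sets; at density $\aleph_1$ it is therefore independent of ZFC.
The statement for surjections fails at every uncountable density.
In both cases the counterexamples are self-maps of $c_0(\kappa)$.
Moreover, every Banach space whose density satisfies $\kappa^{\aleph_0}=\kappa$ is the domain of a bijective counterexample.
\end{abstract}

\maketitle
\thispagestyle{empty}

In 1936, Mazur and Sternbach entered the following question in the Scottish Book as Problem 155 \cite{S}. We give it in present-day terms.
\begin{quote}
Suppose that a bijection $U\colon X\to Y$ between Banach spaces preserves distances on some ball around each point of $X$.
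Must $U$ preserve all distances?
\end{quote}

Throughout, Banach spaces are real and nonzero, and $B(x,r)$ denotes the closed ball with center $x$ and radius $r$.
An \emph{isometry} is a distance preserving mapping, not necessarily onto.
A mapping is \emph{locally isometric} if each point has a neighborhood on which it is an isometry.
By subdividing segments, one sees that a locally isometric mapping on a convex set is $1$-Lipschitz.
The \emph{density} of a space is the least cardinality of a dense subset.
We write $\cc=2^{\aleph_0}$, $\NN=\{1,2,\ldots\}$, $t_+=\max\{t,0\}$ and $\dist(x,\emptyset)=\infty$.

The proposers noted that the answer is positive if $U^{-1}$ is continuous, and in particular if $Y$ is strictly convex; see also Basso \cite{Ba}.
Mori \cite{Mo} proved that it is positive if $X$ is separable, and that in this case $U$ need only be surjective.
Recently Ishiki \cite{I} showed that the answer is negative in general.
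His spaces come from a transfinite recursion that enlarges both the domain and the target, and puts one missing point into the range at each step.
This raises the questions of how far the separability assumption in Mori's theorem can be relaxed, and whether counterexamples occur among the classical spaces.

In this note we answer both questions.
The answer involves the cardinal
\[
\aT:=\min\{|\mathcal P| \mid \mathcal P \text{ is a partition of } \NN^\NN \text{ into compact sets}\},
\]
which is also the least size of a partition of $\RR$ into two or more nonempty closed sets.
One has $\aleph_1\leq\mathfrak d\leq\aT\leq\cc$, where $\mathfrak d$ is the dominating number; see \cite[Section 2]{Br} for these facts.
Thus Martin's axiom implies $\aT=\cc$, while $\aT=\aleph_1<\cc$ is also consistent \cite{St,Mi}.
We prove in Theorem \ref{main} that Problem 155 has a positive answer for all spaces of density less than $\aT$, and a negative answer for $X=Y=c_0(\kappa)$ whenever $\kappa\geq\aT$.
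For surjections, Mori's theorem already fails for $X=Y=c_0(\omega_1)$.
Theorem \ref{individual} then shows that many other spaces, including $\ell_\infty$ and the Hilbert space $\ell_2(\cc)$, are domains of bijective counterexamples.

We begin with two lemmas that connect $\aT$ with the problem.
The second is in the spirit of Sierpi\'nski's theorem that an interval has no nontrivial countable partition into closed sets.
The passage to $\NN^\NN$ in its proof follows an argument used for partitions of the Cantor set, see \cite{Mi} and \cite[Section 2]{Br}.

\begin{lemma}\label{partition}
Every $G_\delta$ subset $G$ of a metric space $M$ is the union of at most $\aT$ pairwise disjoint closed subsets of $M$.
\end{lemma}
\begin{proof}
Write $G=\bigcap_{k\in\NN}V_k$ with $V_k$ open, and define a continuous mapping $f\colon M\to[0,1]^\NN$ by $f(x)_k=\min\{1,\dist(x,M\setminus V_k)\}$.
Then $G=f^{-1}((0,1]^\NN)$.
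Every Polish space is the image of a closed subset of $\NN^\NN$ under a continuous bijection \cite[Theorem 7.9]{K}.
Hence $(0,1]^\NN$ has a partition into at most $\aT$ compact sets.
Their preimages under $f$ form the required partition of $G$.
\end{proof}

\begin{lemma}\label{lifting}
Let $U\colon X\to Y$ be a locally isometric bijection between Banach spaces, and let $\kappa$ be the density of $X$.
If $U$ is not an isometry, then $\aT\leq\kappa$.
\end{lemma}
\begin{proof}
Since $U$ is $1$-Lipschitz, there are $y,y'\in Y$ with
\[
\norm{U^{-1}(y)-U^{-1}(y')}>\norm{y-y'}=:\lambda.
\]
Let $\sigma\colon[0,\lambda]\to Y$ parametrize the segment from $y$ to $y'$ by arc length.
Put $g:=U^{-1}\circ\sigma$, and let $F\subset[0,\lambda]$ be the set of points at which $g$ is discontinuous.

If $g$ is continuous at $t$, then it maps a neighborhood of $t$ into a ball on which $U$ is an isometry, so $g$ is an isometry near $t$.
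In particular, $F$ is closed.
Moreover,
\begin{equation}\label{gap}
\norm{g(a)-g(b)}\leq b-a\quad\text{if } 0\leq a<b\leq\lambda \text{ and } (a,b)\cap F=\emptyset.
\end{equation}
Indeed, $g$ is $1$-Lipschitz on $(a,b)$, so it has one-sided limits at $a$ and $b$ by completeness.
The continuous injection $U$ sends these limits to $\sigma(a)$ and $\sigma(b)$, so they are $g(a)$ and $g(b)$.
By \eqref{gap} and the choice of $y,y'$, the set $F$ is nonempty.

The set $M:=U^{-1}(\sigma(F))$ is closed in $X$, and $\pi:=\sigma^{-1}\circ U\colon M\to F$ is a continuous bijection with inverse $g|_F$.
If $U$ is an isometry on a closed ball $B$, then $M\cap B$ is complete and isometric to a subset of $[0,\lambda]$, hence compact.
So $M$ is locally compact.

We claim that $\pi(K)$ is nowhere dense in $F$ for every compact $K\subset M$.
Suppose that $t$ is an interior point of the compact set $\pi(K)$ relative to $F$.
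Since $\pi|_K$ is a homeomorphism onto its image, $g|_F$ is continuous at $t$.
For $s\in[0,\lambda]$, let $s'$ be the point nearest to $s$ among the points of $F$ in the closed interval with endpoints $t$ and $s$.
By \eqref{gap},
\[
\norm{g(s)-g(t)}\leq|s-s'|+\norm{g(s')-g(t)}\to0\qquad(s\to t).
\]
This contradicts $t\in F$ and proves the claim.

A locally compact metrizable space is a disjoint union of open $\sigma$-compact subsets \cite[Theorem 5.1.27]{E}.
Write $M=\bigcup_{j\in\Lambda}M_j$ in this way, with each $M_j$ nonempty.
Then $|\Lambda|\leq\kappa$.
The sets $F_j:=\pi(M_j)$ partition $F$, and each is $\sigma$-compact and meager in $F$.
Choose a countable $\Lambda_0\subset\Lambda$ such that $\bigcup_{j\in\Lambda_0}F_j$ is dense in $F$, and put
\[
G:=F\setminus\bigcup_{j\in\Lambda_0}F_j=\bigcup_{j\in\Lambda\setminus\Lambda_0}F_j.
\]
By Baire's theorem, $G$ is a dense $G_\delta$ subset of $F$, so it is a nonempty Polish space.
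Since $F\setminus G$ is dense in $F$, the set $G$ contains no interval and is thus zero-dimensional.
Since both $G$ and $F\setminus G$ are dense in $F$, compact subsets of $G$ have empty interior in $G$.
By the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{K}, these properties imply that $G$ is homeomorphic to $\NN^\NN$.

Finally, let $j\notin\Lambda_0$ and write $F_j=\bigcup_{n}K_n$ with $K_n$ compact.
The set $K_n\setminus\bigcup_{m<n}K_m$ is open in the zero-dimensional compact metric space $K_n$, so it is a countable disjoint union of compact sets.
Hence so is $F_j$, and $G$ has a partition into at most $\kappa$ compact sets.
\end{proof}

We turn to the counterexamples.
As in \cite{I}, we start from a bent line, send remote parts of the domain to the missing points, and use extra coordinates to keep the mapping injective.
Here, however, both spaces are fixed in advance, the mapping is given by a formula, and whole closed sets are inserted at once.
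The last feature is what allows densities below $\cc$.

Until the end of Lemma \ref{recursion}, we fix a Banach space $X$ of uncountable density $\kappa$, a locally compact Hausdorff space $L$, a linear isometry $J\colon X\to E:=C_0(L)$, and a unit vector $e\in E$.
The space $E^4$ carries the maximum norm.
For a bounded real function $f$ and $r\geq0$, let $[f]_r:=\max\{-r,\min\{f,r\}\}$ be the pointwise truncation.
In the supremum norm we have
\begin{equation}\label{trunc}
\norm{[f]_r-[f']_{r'}}\leq\max\{\norm{f-f'},|r-r'|\}.
\end{equation}
Define $1$-Lipschitz functions on $\RR$, vanishing at $0$ and bounded by $2$ in absolute value, by
\[
\gamma_1(t):=\dist(t,4\mathbb Z),\qquad\gamma_2(t):=\dist(t+1,4\mathbb Z)-1.
\]

\begin{lemma}\label{block}
Let $h\colon X\to[0,\infty)$ and $m\colon X\to[0,1]$ be $1$-Lipschitz.
Define $W=W_{h,m}\colon X\to E^4$ by
\[
W(x):=\Bigl([\gamma_1\circ Jx]_{h(x)},\ [\gamma_2\circ Jx]_{h(x)},\ \tfrac12m(x)\tanh\circ Jx,\ m(x)e\Bigr).
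\]
\begin{enumerate}[\rm(a)]
\item $W$ is $1$-Lipschitz, $m(x)\leq\norm{W(x)}\leq2$, and $W(x)=0$ if $h(x)=m(x)=0$.
\item If $\norm{x-x'}\leq1$ and $h(x),h(x')\geq2$, then $\norm{W(x)-W(x')}=\norm{x-x'}$.
\item $W$ is injective on $\{m>0\}$.
If $(z_k)$ is a bounded sequence with $\inf_km(z_k)>0$ and $(W(z_k))$ converges, then $(z_k)$ converges.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{trunc} and the fact that $\tanh$ is $1$-Lipschitz and bounded by $1$.

The functions $\gamma_1,\gamma_2$ are piecewise affine with slopes $\pm1$.
The corners of $\gamma_1$ are the even integers and those of $\gamma_2$ are the odd integers.
An open interval of length at most $1$ contains at most one integer, so
\[
\max_{k=1,2}|\gamma_k(s)-\gamma_k(t)|=|s-t|\qquad\text{if }|s-t|\leq1.
\]
Applying this at every point of $L$ gives (b), because truncation at a height of at least $2$ does not change $\gamma_k\circ Jx$.

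If $m(x)>0$, the last two coordinates of $W(x)$ determine $m(x)$ and $\tanh\circ Jx$.
Part (c) follows, since the inverse of $\tanh$ is Lipschitz on compact subintervals of $(-1,1)$.
\end{proof}

Let $I:=\omega_1\times\NN\times\kappa$, and write $i=(\alpha_i,n_i,\xi_i)$ for $i\in I$.
Take one more index $*$, and let $Y$ be the $c_0$-sum of copies $H_k$ of $E^4$, where $k\in I\cup\{*\}$.
This is the space of continuous functions vanishing at infinity on a disjoint union of copies of $L$, so truncation is defined on $Y$.
For $\alpha<\omega_1$, let $Y_\alpha$ be the closed span of $H_*$ and the $H_i$ with $\alpha_i<\alpha$.
Each $Y_\alpha$ is invariant under truncation.
An element of $Y$ has only countably many nonzero components, so the sets
\[
Z_\alpha:=Y_\alpha\setminus\bigcup_{\beta<\alpha}Y_\beta\qquad(\alpha<\omega_1)
\]
form a partition of $Y$ into $G_\delta$ sets.
Fix linear isometries $S_\alpha\colon X\to Y_\alpha$.

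By Riesz's lemma and transfinite induction, $X$ contains unit vectors $u_{\alpha,\xi}$ $(\alpha<\omega_1,\ \xi<\kappa)$ at mutual distances at least $1/2$.
For $i\in I$ put
\[
x_i:=100^{n_i}u_{\alpha_i,\xi_i},\qquad d_i(x):=\norm{x-x_i},\qquad O_i:=\{x\in X\mid d_i(x)<n_i+13\}.
\]
If $i\neq j$ and $n=\max\{n_i,n_j\}$, then $\norm{x_i-x_j}\geq100^n/2>2n+27$.
Thus $\dist(O_i,O_j)>1$.

By \emph{data at $i$} we mean a vector $y_i\in Y_{\alpha_i}$ with $\norm{y_i}\leq n_i$ together with a closed, possibly empty, set $C_i\subset B(x_i,1)$.
Given data at every $i\in I$, put
\[
A_i(x):=y_i+S_{\alpha_i}(x-x_i)\in Y_{\alpha_i},
\]
and define $1$-Lipschitz functions on $X$ by
\begin{align*}
r_i&:=(n_i+8-d_i)_+,\\
h_i&:=(\min\{d_i-1,\ n_i+13-d_i\})_+,\\
m_i&:=(\min\{1,\ \dist(\cdot,C_i),\ n_i+13-d_i\})_+,\\
h_*&:=\inf_{i\in I}\,(d_i-n_i-8)_+,\qquad m_*:=\min\{1,h_*\}.
\end{align*}
For $k\in I\cup\{*\}$, regard $W_k:=W_{h_k,m_k}$ as a mapping into $H_k$.
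We define $U\colon X\to Y$ by
\begin{equation}\label{formula}
U(x):=W_*(x)+\sum_{i\in I}\bigl([A_i(x)]_{r_i(x)}+W_i(x)\bigr).
\end{equation}
The $i$th summand vanishes outside $O_i$, so at most one summand is nonzero at any point.
Note that $W_*$ does not depend on the data, and that $U|_{O_i}$ depends only on the data at $i$.

\begin{lemma}\label{gluing}
For any data, the mapping $U$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $U$ preserves every distance at most $1$, but is not an isometry.
\item $U=A_i$ on $C_i$.
\item $U$ maps $X\setminus\bigcup_iC_i$ injectively onto a union $\bigcup_{\alpha<\omega_1}T_\alpha$, where $T_\alpha$ is an $F_\sigma$ subset of $Y$ that is contained in $Z_\alpha$ and depends only on the data at the indices $i$ with $\alpha_i<\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P_i(x):=W_*(x)+[A_i(x)]_{r_i(x)}\in Y_{\alpha_i}$.
Both terms are $1$-Lipschitz in $x$.
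The first vanishes where $d_i\leq n_i+8$, and the second where $d_i\geq n_i+8$.
A segment joining these two regions contains a point common to both, so $P_i$ is $1$-Lipschitz on $X$.

(a) Let $\norm{x-x'}\leq1$.
There is an $i\in I$ such that neither $x$ nor $x'$ lies in $\bigcup_{j\neq i}O_j$.
Then $U=P_i+W_i$ at both points.
Since elements of $Y_{\alpha_i}$ have zero $H_i$-component,
\[
\norm{U(x)-U(x')}=\max\{\norm{P_i(x)-P_i(x')},\norm{W_i(x)-W_i(x')}\}\leq\norm{x-x'}.
\]
The numbers $d_i(x)$ and $d_i(x')$ differ by at most $1$, so one of the intervals
\[
[0,4],\qquad[3,n_i+11],\qquad[n_i+10,\infty)
\]
contains both of them.
In the first case $r_i\geq n_i+4\geq\norm{A_i}$ at both points, so $P_i$ agrees there with the isometry $A_i$.
In the second case $h_i\geq2$ at both points, and Lemma \ref{block}(b) applies to $W_i$.
In the third case $P_i=W_*$ and $h_*\geq2$ at both points, and Lemma \ref{block}(b) applies to $W_*$.
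In each case we get $\norm{U(x)-U(x')}=\norm{x-x'}$.

The closed set $\Omega_*:=X\setminus\bigcup_iO_i$ contains the boundary of every $O_i$, so it is unbounded.
On this set $U=W_*$ is bounded.
Hence $U$ is not an isometry.

(b) On $C_i$ we have $P_i=A_i$ and $h_i=m_i=0$.

(c) The set $X\setminus\bigcup_iC_i$ is the disjoint union of $\Omega_*$ and the sets $\Omega_i:=O_i\setminus C_i=\{m_i>0\}$.
Put
\[
T_0:=U(\Omega_*),\qquad T_{\alpha+1}:=\bigcup_{\alpha_i=\alpha}U(\Omega_i),
\]
and $T_\alpha:=\emptyset$ for limit ordinals $\alpha>0$.
These sets depend on the data as stated.

On $\Omega_*$ we have $U=W_*$ and $m_*=1$.
By Lemma \ref{block}(c), $U$ is injective on $\Omega_*$, and $U(\Omega_*\cap B(0,k))$ is closed for each $k\in\NN$.
So $T_0$ is an $F_\sigma$ set contained in $H_*=Z_0$.

Let $\alpha_i=\alpha$ and $x\in\Omega_i$.
The $H_i$-component of $U(x)$ is $W_i(x)$, which has norm at least $m_i(x)>0$.
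Its $H_j$-component is zero for all $j\neq i$ with $\alpha_j\geq\alpha$.
Therefore the sets $U(\Omega_i)$ with $\alpha_i=\alpha$ are pairwise disjoint subsets of $Y_{\alpha+1}\setminus Y_\alpha=Z_{\alpha+1}$.
By Lemma \ref{block}(c) and the continuity of $U$, the mapping $U$ is injective on $\Omega_i$, and $U(\{m_i\geq1/k\})$ is closed for each $k\in\NN$.
For fixed $k$ and distinct $i$ with $\alpha_i=\alpha$, these closed sets are at distance at least $1/k$ from each other, so their union is closed.
Hence $T_{\alpha+1}$ is an $F_\sigma$ set.
As the $Z_\alpha$ are pairwise disjoint, $U$ is injective on $X\setminus\bigcup_iC_i$.
\end{proof}

\begin{lemma}\label{recursion}
Suppose that for every $\alpha<\omega_1$, every $G_\delta$ subset of $Y_\alpha$ has a partition into at most $\kappa$ closed subsets of $Y_\alpha$, each contained in a set $y+S_\alpha(B(0,1))$ with $y\in Y_\alpha$.
Then the data can be chosen so that $U\colon X\to Y$ is a bijection.
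\end{lemma}
\begin{proof}
We use recursion on $\alpha<\omega_1$.
Assume that the data have been chosen at all $i$ with $\alpha_i<\alpha$.
Then $T_\alpha$ is determined, and $Z_\alpha\setminus T_\alpha$ is a $G_\delta$ subset of $Y_\alpha$.
Partition it into closed sets $D_\xi\subset w_\xi+S_\alpha(B(0,1))$, where $w_\xi\in Y_\alpha$ and $\xi$ runs through a subset of $\kappa$.
For each such $\xi$, choose one $n\in\NN$ with $n\geq\norm{w_\xi}$, and for $i=(\alpha,n,\xi)$ put
\[
y_i:=w_\xi,\qquad C_i:=\{x\in B(x_i,1)\mid w_\xi+S_\alpha(x-x_i)\in D_\xi\}.
\]
Then $A_i$ maps $C_i$ bijectively onto $D_\xi$.
At all other $i$ with $\alpha_i=\alpha$, put $y_i:=0$ and $C_i:=\emptyset$.

When the recursion is complete, Lemma \ref{gluing}(b) shows that $U$ maps $\bigcup_iC_i$ bijectively onto $\bigcup_\alpha(Z_\alpha\setminus T_\alpha)$.
By Lemma \ref{gluing}(c), it maps the rest of $X$ bijectively onto $\bigcup_\alpha T_\alpha$, which is the rest of $Y$.
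\end{proof}

The main theorem now follows by combining these lemmas.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}[\rm(1)]
\item If $\kappa<\aT$, then every locally isometric bijection from a Banach space of density $\kappa$ onto a Banach space is an isometry.
\item If $\kappa\geq\aT$, then there is a bijection of $c_0(\kappa)$ onto itself that preserves every distance at most $1$ and is not an isometry.
\item If $\kappa\geq\aleph_1$, then there is a surjection of $c_0(\kappa)$ onto itself that preserves every distance at most $1$ and is not an isometry.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma \ref{lifting}.
For (2) and (3), take $L=\kappa$ with the discrete topology, $X=E=c_0(\kappa)$, and $J$ the identity.
Then $Y$ and all $Y_\alpha$ are linearly isometric to $c_0(\kappa)$, and we choose each $S_\alpha$ to be onto $Y_\alpha$.
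By Lemma \ref{gluing}(a), it suffices to find data for which $U$ is bijective or surjective, respectively.

(2) Cover $Y_\alpha$ by open balls $V_\eta$ $(\eta<\kappa)$ of radius $1$.
A $G_\delta$ subset $G$ of $Y_\alpha$ is the disjoint union of the $G_\delta$ sets $(G\cap V_\eta)\setminus\bigcup_{\zeta<\eta}V_\zeta$.
By Lemma \ref{partition}, each of them splits into at most $\aT\leq\kappa$ closed subsets of $Y_\alpha$.
Each $V_\eta$ lies in a translate of $S_\alpha(B(0,1))$, so Lemma \ref{recursion} applies.

(3) Put $C_i:=B(x_i,1)$ for every $i$.
For each $\alpha$ and $n$, let the vectors $y_{(\alpha,n,\xi)}$ $(\xi<\kappa)$ form a dense subset of the ball of $Y_\alpha$ with center $0$ and radius $n$.
By Lemma \ref{gluing}(b), $U(C_i)$ is the ball of $Y_{\alpha_i}$ with center $y_i$ and radius $1$.
So the range of $U$ contains every $Y_\alpha$, and hence is all of $Y$.
\end{proof}

\begin{corollary}
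The following are equivalent, and they are independent of ZFC.
\begin{enumerate}[\rm(1)]
\item Problem 155 has a positive answer whenever $X$ has density $\aleph_1$.
\item Problem 155 has a positive answer for $X=Y=c_0(\omega_1)$.
\item $\aT>\aleph_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence follows from Theorem \ref{main}.
Condition (3) fails under the continuum hypothesis, and holds under Martin's axiom with $\cc>\aleph_1$.
\end{proof}

One may also ask which individual spaces are domains of counterexamples.
At many densities, including $\cc$, all of them are.
Below $\cc$, the geometry of the space can matter.

\begin{theorem}\label{individual}
Let $X$ be a Banach space of density $\kappa$.
\begin{enumerate}[\rm(1)]
\item If $\kappa^{\aleph_0}=\kappa$, then there are a Banach space $Y$ and a bijection $U\colon X\to Y$ that preserves every distance at most $1$ and is not an isometry.
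\item If $X$ is strictly convex and $\kappa^+<\cc$, then every locally isometric surjection from $X$ onto a Banach space is an isometry.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $L$ be the closed unit ball of $X^*$ with the weak$^*$ topology, and let $J\colon X\to E=C(L)$ be the canonical isometry.
Let each $S_\alpha$ be $J$ followed by the inclusion of $E$ as the first coordinate of $H_*$.
By the Stone--Weierstrass theorem, $E$ has density $\kappa$.
Hence $Y$ has density $\kappa$, and $|Y|\leq\kappa^{\aleph_0}=\kappa$.
Partitions into singletons therefore satisfy the hypothesis of Lemma \ref{recursion}, and Lemma \ref{gluing}(a) finishes the proof.

(2) Let $U\colon X\to Y$ be a locally isometric surjection.
Every open cover of $X$ has a subcover of size at most $\kappa$.
So $Y$ is covered by sets $Q_\xi$ $(\xi<\kappa)$, each isometric to a subset of $X$.
We show that $Y$ is strictly convex.

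If it is not, then some line meets the unit sphere of $Y$ in exactly a segment $[p,q]$ with $p\neq q$, and the norm exceeds $1$ on the rest of the line.
For $a,b>0$ it follows that
\begin{equation}\label{flat}
\norm{ap+bq}=a+b,\qquad\norm{ap-bq}>|a-b|.
\end{equation}
Indeed, if $a\neq b$, then $(ap-bq)/(a-b)$ is on the line but outside the segment.
Choose $R_1,R_2\subset\RR$ with $|R_1|=\kappa^+$ and $|R_2|=\kappa^{++}$.
For each $t\in R_2$ there are $s<s'$ in $R_1$ and $\xi<\kappa$ such that $sp+tq$ and $s'p+tq$ both lie in $Q_\xi$.
There are only $\kappa^+$ triples $(s,s',\xi)$, so one triple serves two values $t<t'$.
Thus some $Q_\xi$ contains four points
\[
z,\qquad z+ap,\qquad z+bq,\qquad z+ap+bq\qquad(a,b>0).
\]
Let $v_0,v_1,v_2,v_3\in X$ be an isometric copy of them, in this order.
By the equality in \eqref{flat} and the strict convexity of $X$, the points $v_1$ and $v_2$ lie on the segment $[v_0,v_3]$, at distances $a$ and $b$ from $v_0$.
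Then $\norm{v_1-v_2}=|a-b|$, contrary to the inequality in \eqref{flat}.

So $Y$ is strictly convex, and $U$ preserves midpoints on each ball on which it is an isometry.
It is therefore locally affine, and hence affine, as one sees by restricting it to lines.
An affine mapping that is an isometry on a ball is an isometry on $X$.
\end{proof}

\begin{remark}
Every Hilbert space of density $\kappa\geq\cc$ is the domain of a bijective counterexample.
To see this, take $U\colon\ell_2(\cc)\to Y$ from Theorem \ref{individual}(1) and consider $U\oplus\mathrm{id}\colon\ell_2(\cc)\oplus_2\ell_2(\kappa)\to Y\oplus_2\ell_2(\kappa)$.

Under the continuum hypothesis we have $\aleph_n^{\aleph_0}=\aleph_n$ for all $n\in\NN$.
Among the Banach spaces of density less than $\aleph_\omega$, the conclusion of Mori's theorem then holds for the separable ones and for no others.
Theorem \ref{individual}(2) shows that this converse to his theorem is not provable in ZFC.

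Although Theorem \ref{main} settles the problem at every density, we do not have a description of all individual spaces $X$ for which the answer is positive.
In particular, we do not know whether ZFC proves that some nonseparable space has this property.
By Theorem \ref{individual}(1), under the generalized continuum hypothesis the density of such a space must have countable cofinality.
\end{remark}

\end{document}
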